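# Universally optimal fusion frames: the majorization conjecture and a quantitative local-to-global theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Ruiz and Stojanoff conjectured that the fusion frames with prescribed ranks and weights include one whose spectrum is majorized by all the others. We prove this over $\mathbb R$ and $\mathbb C$, and more generally for sums of self-adjoint matrices with arbitrary prescribed spectra. Every local minimizer of every strictly Schur-convex potential has this spectrum, whether or not tight frames exist. Optimality is characterized by explicit integer identities. For fusion frames we bound the distance from the optimal spectrum, at every point, in terms of the gradient and Hessian of the frame potential. The constants do not depend on the number of subspaces, their ranks or their weights. For equal ranks and weights we find the optimal spectrum in closed form.

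## 1. The problem and previous results

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $d\ge2$. For a self-adjoint $d\times d$ matrix $H$, let $\lambda(H)$ be its decreasing list of eigenvalues and put $\sigma_r(H)=\sum_{j\le r}\lambda_j(H)$. The majorization $\lambda(H)\prec\lambda(H')$ means that $\sigma_r(H)\le\sigma_r(H')$ for all $r$, with equality for $r=d$. We use $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}X^*Y$ and the associated Frobenius norm $\|\cdot\|$.

Fix weights $w_i=v_i^2>0$ and ranks $1\le k_i\le d$, for $i=1,\dots,m$, with $\sum k_i\ge d$. A *projective reconstruction system* is a tuple $V$ of matrices $V_i\in\mathbb F^{k_i\times d}$ such that $V_iV_i^*=w_iI$ and $S_V=\sum V_i^*V_i$ is invertible. Then $V_i^*V_i=w_iP_i$ for orthogonal projections $P_i$ of rank $k_i$, so $V$ describes a weighted fusion frame. A *dual* of $V$ is a tuple $W$ of matrices of the same sizes with $\sum W_i^*V_i=I$. The canonical dual is $V^\#=(V_iS_V^{-1})_i$.

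Massey, Ruiz and Stojanoff [1] study the joint potential $\operatorname{tr}S_V^2+\operatorname{tr}S_W^2$ over $\mathbb C$. Their main theorem (Theorem 6.3) says that the global minimizers are the pairs with $W=V^\#$ and $\lambda(S_V)=\lambda_{\mathbf v}$, for a certain vector $\lambda_{\mathbf v}$. It also says that local minimizers for the pseudometric $\|S_V-S_{V'}\|$ are global. For local minimizers in the ordinary topology, they obtain an orthogonal decomposition into tight systems, but global minimality only in the irreducible case. Their Conjecture 7.4 asserts that $\lambda_{\mathbf v}\prec\lambda(S_V)$ for every $V$.

The best earlier results I know are the following.

* **Majorization.** The conjecture holds for rank one, for Riesz systems, for two subspaces, and in one further example; see [1, §7].
* **Local minimizers of $\operatorname{tr}S_V^2$.** These are global for rank one [2, 3], and within a special class of fusion frames [4]. Needham and Shonkwiler [5] proved that they are global for arbitrary ranks and unit weights, *provided a tight fusion frame with those ranks exists*. They report numerical evidence beyond that hypothesis. The question goes back to [6, Conjecture 4.3.3].
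* **Arbitrary spectra.** Approximation by sums of matrices with prescribed spectra is studied by gradient flows in [7]. It is posed for strictly convex unitarily invariant norms in [8, Remark 4.3]. Local minimizers are known to be global for one summand [8] and for rank-one summands [9].
* **Tight frames.** For unit weights, the parameters admitting tight fusion frames are determined in [10] for equal ranks and in [11] for arbitrary ranks.

Two general theories are also relevant. Over $\mathbb C$, the quadratic potential is the squared norm of a moment map, so Kirwan's theory [12] offers another route to qualitative statements about its critical points. First-order scaling algorithms [13, 14] optimize over the orbit closure of a given starting point. Theorem B below instead compares every point, including degenerate ones, with the global optimum.

## 2. Results

Let $\mathcal O_i$ be the set of self-adjoint matrices over $\mathbb F$ with a prescribed spectrum. Put
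$$M=\mathcal O_1\times\dots\times\mathcal O_m,\qquad S_A=\sum_iA_i,\qquad f(A)=\tfrac12\operatorname{tr}S_A^2 .$$
Fusion frames correspond to $A_i=w_iP_i$. Call $A\in M$ **optimal** if $\lambda(S_A)\prec\lambda(S_B)$ for all $B\in M$.

As recalled in §4, $A$ is a critical point of $f$ exactly when every $A_i$ commutes with $S_A$. In that case let $s_1>\dots>s_\ell$ be the distinct eigenvalues of $S_A$, with eigenspaces $E_a$ of dimension $d_a$. For $a<b$ define
$$N_{ab}=\sum_{i=1}^m\#\{(p,q):\lambda_p(A_i|_{E_a})>\lambda_q(A_i|_{E_b})\}.$$

A function $F$ of decreasing vectors is *strictly Schur-convex* if $F(x)<F(y)$ whenever $x\prec y$ and $x\ne y$. No continuity is assumed. We allow $F$ to be defined only on vectors with entries in a given open interval.

**Theorem A.** *Optimal tuples exist. Their common spectrum $\lambda^\star=\lambda(S_A)$ is the same over $\mathbb R$ and $\mathbb C$. Moreover:*

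1. *For $A\in M$ the following are equivalent:*
   * (i) *$A$ is optimal;*
   * (ii) *$A$ is a local minimizer of $B\mapsto F(\lambda(S_B))$ for some strictly Schur-convex $F$;*
   * (iii) *$A$ is a critical point of $f$ with positive semidefinite Hessian;*
   * (iv) *$A$ is a critical point of $f$ and $N_{ab}=d_ad_b$ for all $a<b$.*
2. *The spectra $\lambda(A_i|_{E_a})$ are the same for all optimal tuples.*
3. *Along the flow $\dot A_i=-[A_i,[A_i,S_A]]$, the vector $\lambda(S_A)$ decreases in the majorization order. Almost every trajectory converges to an optimal tuple.*

For fusion frames, put $k_{ia}=\operatorname{rank}P_i|_{E_a}$. Condition (iv) says that an orthogonal sum of tight systems with bounds $s_1>\dots>s_\ell$ is optimal if and only if
$$\sum_{i=1}^m k_{ia}(d_b-k_{ib})=d_ad_b\qquad\text{for all }a<b. \tag{1}$$

The first corollary strengthens the main theorem of [1] and proves its conjecture.

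**Corollary 1.** *Let $\varphi,\psi$ be convex on $(0,\infty)$, with $\psi$ strictly increasing. Consider $\operatorname{tr}\varphi(S_V)+\operatorname{tr}\psi(S_W)$ on dual pairs, where $V$ is projective with fixed ranks and weights. The following are equivalent:*

* *$(V,W)$ is a local minimizer in the ordinary topology;*
* *$(V,W)$ is a global minimizer;*
* *$W=V^\#$ and $\lambda(S_V)=\lambda^\star$.*

*In particular $\lambda_{\mathbf v}=\lambda^\star$, and Conjecture 7.4 of [1] is true.*

**Corollary 2.** *Let $C$ be self-adjoint. The set $\{\lambda(S_A-C):A\in M\}$ has a least element for majorization. For every strictly convex unitarily invariant norm $N$, the local minimizers of $N(S_A-C)$ on $M$ are exactly the tuples attaining that element. They are therefore global and independent of $N$.*

For the quantitative result, consider tuples $P=(P_i)$ of projections of ranks $k_i$, and let $S=\sum w_iP_i$. A tangent vector is a tuple $Z$ with $Z_i=P_i^\perp Z_iP_i$, where $P_i^\perp=I-P_i$. It represents the variation $\dot P_i=Z_i+Z_i^*$. We use the weighted Grassmannian metric
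$$\|Z\|_w^2=\sum_i w_i\|Z_i\|^2 .$$

**Theorem B.** *At an arbitrary tuple $P$, put*
$$\gamma=\|\operatorname{grad}f\|_w,\qquad \eta=\max\{0,-\lambda_{\min}(\operatorname{Hess}f)\},\qquad \kappa=(2\gamma)^{2/3}.$$
*Then for $0\le r\le d$,*
$$0\le\Delta_r:=\sum_{j\le r}\bigl(\lambda_j(S)-\lambda_j^\star\bigr)\le\kappa+\frac{r(d-r)}2\,(\eta+\kappa). \tag{2}$$

Both sides of (2) are homogeneous of degree one in the weights.

**Corollary 3.** *Scale the weights so that all $w_i\ge1$, and put $\tau=\sum w_ik_i$. From any starting point, the deterministic local search of §6 reaches $\max_r\Delta_r\le\varepsilon$ in at most $31\,\tau^4d^6\varepsilon^{-3}$ steps.*

Finally, we compute $\lambda^\star$. For $m\ge2$, put $x_0=0$ and define $x_{j+1}=m/(m-x_j)$ as long as $x_j<m/2$.

**Theorem C.**

1. *For rational prescribed spectra, $\lambda^\star$ is rational and computable in polynomial time.*
2. *Let $m\ge2$, $w_i=1$ and $k_i=k$ with $1\le k\le d/2$. Put $x=mk/d$. If $x(m-x)\ge m$, then $\lambda^\star=(x,\dots,x)$. Otherwise $x_j<x\le x_{j+1}$ for some $j$, and $\lambda^\star$ is the decreasing vector with entries in $\{x_{j+1},x_j\}$ and sum $mk$. In this case*
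$$\min\operatorname{tr}S^2=d\,\bigl(x^2+(x-x_j)(x_{j+1}-x)\bigr).$$

The case $k>d/2$ follows by replacing $P_i$ with $I-P_i$. The tight cases in part 2 recover the existence theorem of [10]. The new content is the optimum in all remaining cases.

## 3. A transversality lemma

For subspaces $L,K$, let $\operatorname{Hom}(L,K)$ be the span of the matrices $yx^*$ with $x\in L$ and $y\in K$. Let $P_L$ be the orthogonal projection onto $L$.

Suppose a subspace $E$ is invariant under self-adjoint matrices $A_1,\dots,A_m$. Let $H_i^+(E)\subseteq\operatorname{Hom}(E,E^\perp)$ be spanned by the matrices $yx^*$, where $x\in E$ and $y\in E^\perp$ are eigenvectors of $A_i$, and the eigenvalue of $x$ is strictly larger than that of $y$. We call subspaces *independent* if their sum is direct.

The next lemma combines the tangent-space criterion for intersecting Schubert varieties with the min–max principle. These ideas are standard in work on Horn's problem; see Klyachko [15] and Belkale [16].

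**Lemma 1.** *Suppose $H_1^+(E),\dots,H_m^+(E)$ are independent. Let $B_i$ be complex Hermitian matrices with $\lambda(B_i)=\lambda(A_i)$. Then there is a subspace $E'\subseteq\mathbb C^d$ of dimension $r=\dim E$ such that the compressions $B_i'$ of $B_i$ to $E'$ satisfy*
$$\lambda_j(B_i')\ge\lambda_j(A_i|_E)\qquad\text{for all }i\text{ and all }j\le r .$$

*Proof.* Complexification preserves independence, so assume $\mathbb F=\mathbb C$. Let $F_{i,t}$ be the spectral subspace of $A_i$ for $[t,\infty)$. In $G=GL_d(\mathbb C)$, let $G_E$ be the stabilizer of $E$, and let $G_i$ be the stabilizer of the flag $(F_{i,t})_t$. Denote their Lie algebras by $\mathfrak g_E$ and $\mathfrak g_i$.

Take an orthonormal eigenbasis of $A_i$ adapted to $E\oplus E^\perp$. Then $\mathfrak g_i^\perp$ is spanned by the matrix units $yx^*$ for which $x$ has strictly larger eigenvalue than $y$. Also $\mathfrak g_E^\perp=\operatorname{Hom}(E,E^\perp)$. Hence $(\mathfrak g_E+\mathfrak g_i)^\perp=H_i^+(E)$.

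Consider the map
$$\Psi:G\times\prod_i(G_E\times G_i)\to G^m,\qquad \bigl(g,(q_i,p_i)_i\bigr)\mapsto(gq_ip_i)_i .$$
A tuple $(Y_i)$ is orthogonal to the image of $d\Psi$ at the identity exactly when $Y_i\in H_i^+(E)$ for all $i$ and $\sum Y_i=0$. By independence, $d\Psi$ is surjective there. So the image of $\Psi$ contains a nonempty Euclidean open set.

Let $\mathcal Z$ be the set of $(h_i)\in G^m$ for which some $r$-dimensional subspace $E'$ satisfies
$$\dim(E'\cap h_iF_{i,t})\ge\dim(E\cap F_{i,t})\qquad\text{for all }i,t. \tag{3}$$
These are finitely many Zariski-closed conditions on $(E',(h_i))$. The Grassmannian is projective, so $\mathcal Z$ is Zariski closed.

The set $\mathcal Z$ contains the image of $\Psi$. Indeed, for $h_i=gq_ip_i$ and $E'=gE$ we have $E'\cap h_iF_{i,t}=gq_i(E\cap F_{i,t})$. A Zariski-closed subset of $G^m$ with nonempty Euclidean interior is all of $G^m$, so $\mathcal Z=G^m$.

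Choose unitary $h_i$ with $B_i=h_iA_ih_i^*$, and take $E'$ as in (3). If $t=\lambda_j(A_i|_E)$, then $E'$ contains a $j$-dimensional subspace on which $x^*B_ix\ge t\|x\|^2$. The min–max principle gives $\lambda_j(B_i')\ge t$. ∎

We also use Ky Fan's principle: $\operatorname{tr}P_{E'}H\le\sigma_r(H)$ whenever $\dim E'=r$. If $\lambda_r(H)>\lambda_{r+1}(H)$, equality holds only for the top $r$-dimensional spectral subspace.

## 4. Proof of Theorem A

Write $S=S_A$. Along $A_i(t)=e^{tX_i}A_ie^{-tX_i}$ with $X_i^*=-X_i$, we have
$$f'(0)=\sum_i\langle[S,A_i],X_i\rangle,\qquad f''(0)=\Bigl\|\sum_i[X_i,A_i]\Bigr\|^2-\sum_i\langle[X_i,S],[X_i,A_i]\rangle. \tag{4}$$
Since $[S,A_i]$ is skew-adjoint, $A$ is critical exactly when all these commutators vanish.

### (iii) implies (iv)

Let $A$ be critical and fix $a<b$. On $\operatorname{Hom}(E_a,E_b)$ define the self-adjoint operators $D_iZ=ZA_i-A_iZ$. They satisfy
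$$\sum_iD_i=(s_a-s_b)I .$$
Let $H_{i,ab}^+$ be the positive spectral subspace of $D_i$. The eigenvalues of $D_i$ are the differences $\lambda_p(A_i|_{E_a})-\lambda_q(A_i|_{E_b})$, so $\sum_i\dim_{\mathbb F}H^+_{i,ab}=N_{ab}$.

These subspaces span $\operatorname{Hom}(E_a,E_b)$. Indeed, if $Z$ is orthogonal to all of them, then
$$(s_a-s_b)\|Z\|^2=\sum_i\langle D_iZ,Z\rangle\le0 .$$
Consequently,
$$N_{ab}=d_ad_b\iff H^+_{1,ab},\dots,H^+_{m,ab}\text{ are independent}. \tag{5}$$

Suppose they are dependent. As in Benedetto and Fickus [2], a linear dependence yields a descent direction. Since $D_i$ is invertible on $H^+_{i,ab}$, there are $Z_i\in H^+_{i,ab}$, not all zero, with $\sum D_iZ_i=0$. For $X_i=Z_i-Z_i^*$ we have
$$[X_i,A_i]=D_iZ_i+(D_iZ_i)^*,\qquad [X_i,S]=(s_a-s_b)(Z_i+Z_i^*).$$
Thus (4) gives
$$f''(0)=-2(s_a-s_b)\sum_i\langle Z_i,D_iZ_i\rangle<0,$$
contrary to (iii).

### (iv) implies (i)

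For $c<\ell$, let $E=E_1\oplus\dots\oplus E_c$ and $r=\dim E$. Then
$$H_i^+(E)=\bigoplus_{a\le c<b}H^+_{i,ab}.$$
By (5), these $m$ spaces are independent. For any complex tuple $B$ with the prescribed spectra, Lemma 1 gives a subspace $E'$ with
$$\sigma_r(S_B)\ge\sum_i\operatorname{tr}P_{E'}B_i\ge\sum_i\operatorname{tr}P_EA_i=\sigma_r(S_A). \tag{6}$$
For $r=0$ and $r=d$, the two ends of (6) are equal.

Between consecutive values $r=d_1+\dots+d_c$, the function $r\mapsto\sigma_r(S_A)$ is affine, while $r\mapsto\sigma_r(S_B)$ is concave. Hence $\sigma_r(S_B)\ge\sigma_r(S_A)$ for every $r$, and $A$ is optimal. This comparison of polygons is modelled on the treatment of Harder–Narasimhan types by Atiyah and Bott [17].

### Existence

By compactness $f$ has a global minimizer. It satisfies (iii), so it is optimal. Conversely, an optimal tuple minimizes the strictly Schur-convex potential $f$, so (i) implies (ii) and (iii).

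Inequality (6) compares a real optimal tuple with all complex tuples. Hence $\lambda^\star$ does not depend on the field.

### Part 2

Let $A$ and $B$ be optimal. Both are critical, and equality holds throughout (6). Since $\lambda^\star_r>\lambda^\star_{r+1}$, the space $E'$ is the top $r$-dimensional spectral subspace of $S_B$. It is therefore invariant under each $B_i$.

All the inequalities of Lemma 1 must also be equalities, so $\lambda(B_i|_{E'})=\lambda(A_i|_E)$. The same is trivially true for $c=\ell$. Subtracting these multisets for consecutive $c$ proves part 2.

### Part 3

The operator $L_i=[A_i,[A_i,\cdot\,]]$ is positive semidefinite on self-adjoint matrices, and its range is $T_{A_i}\mathcal O_i$. The formula $\sum_i\langle L_i^{-1}Y_i,Y_i'\rangle$ therefore defines a real-analytic Riemannian metric on $M$. For this metric, $\dot A_i=-L_iS$ is the negative gradient flow of $f$. It is a coupled version of Brockett's double-bracket flow [18].

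Let $\phi$ be smooth and convex. Computing in an orthonormal eigenbasis of $S$, with eigenvalues $\lambda_p$, gives
$$\begin{aligned}\frac{d}{dt}\operatorname{tr}\phi(S)&=-\sum_i\langle[A_i,\phi'(S)],[A_i,S]\rangle\\&=-\sum_{i,p,q}|(A_i)_{pq}|^2\bigl(\phi'(\lambda_p)-\phi'(\lambda_q)\bigr)(\lambda_p-\lambda_q)\le0 .\end{aligned}$$
By smooth approximation, $\operatorname{tr}\phi(S)$ is nonincreasing for every convex $\phi:\mathbb R\to\mathbb R$. The Hardy–Littlewood–Pólya characterization of majorization now yields
$$\lambda(S_{A(t')})\prec\lambda(S_{A(t)})\qquad\text{for }t'\ge t. \tag{7}$$

By Łojasiewicz's theorem, every trajectory of an analytic gradient flow on a compact manifold converges to a critical point. We have shown that the Hessian at a non-optimal critical point has a negative eigenvalue. So the derivative of the time-one map at such a point has an eigenvalue greater than $1$.

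For a diffeomorphism, the points whose iterates converge to such unstable fixed points form a null set. This is a standard consequence of the center-stable manifold theorem [19, Theorem 2]. Part 3 follows.

### (ii) implies (i)

Suppose $A$ is not optimal. It suffices to find tuples $B$ arbitrarily close to $A$ with $\lambda(S_B)\prec\lambda(S_A)$ and $f(B)<f(A)$. Every strictly Schur-convex potential is then smaller at $B$ than at $A$.

If $A$ is not critical, take $B=A(t)$ for small $t>0$ and use (7).

If $A$ is critical, the linearization of the vector field at $A$ has a positive eigenvalue. The unstable manifold theorem, which does not require hyperbolicity, gives a nonconstant trajectory $B(t)$ with $B(t)\to A$ as $t\to-\infty$. Majorization is a closed relation, so (7) gives $\lambda(S_{B(t)})\prec\lambda(S_A)$. Since $f$ decreases strictly along this trajectory, $f(B(t))<f(A)$. This completes the proof of Theorem A. ∎

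## 5. Proofs of Corollaries 1 and 2

We use the fact that the orbit map $U\mapsto UHU^*$ is open. Thus any matrix near $H$ with the same spectrum equals $UHU^*$ for a unitary (or orthogonal) $U$ near $I$.

*Proof of Corollary 1.* Write a dual of $V$ as $W=V^\#+K$, so that $\sum K_i^*V_i=0$. Every $V^\#+tK$ is a dual, and
$$S_{V^\#+tK}=S_V^{-1}+t^2\sum_iK_i^*K_i .$$
If $K\ne0$, its eigenvalues are nondecreasing in $t\ge0$ and its trace is strictly increasing. So $\operatorname{tr}\psi(S_{V^\#+tK})$ is strictly increasing. Hence $V^\#$ is the unique best dual of $V$, and every local minimizer has $W=V^\#$.

At $(V,V^\#)$ the potential equals $\operatorname{tr}h(S_V)$, where $h(x)=\varphi(x)+\psi(1/x)$ is strictly convex. The map $V\mapsto V^\#$ is continuous. So if $(V,V^\#)$ is a local minimizer, then $V$ locally minimizes $\operatorname{tr}h(S_V)$.

Every point of $M$ near $A=(V_i^*V_i)$ comes from a system $(V_iU_i^*)$ near $V$. Thus $A$ satisfies (ii), and $\lambda(S_V)=\lambda^\star$.

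Conversely, majorization shows that every pair with $W=V^\#$ and $\lambda(S_V)=\lambda^\star$ is a global minimizer. Such pairs exist, because $\lambda_d^\star\ge\lambda_d(S_{V'})>0$ for any reconstruction system $V'$ with the given parameters. Taking $\varphi(x)=\psi(x)=x^2$ gives $\lambda_{\mathbf v}=\lambda^\star$. ∎

*Proof of Corollary 2.* Let $\mathcal O_0$ be the orbit of $-C$. Every point of $\mathcal O_0\times M$ is simultaneously conjugate to a point $(-C,A')$. If it is near $(-C,A)$, then $A'$ can be chosen near $A$. So the attainable spectra and the local minimizers correspond to those on $\mathcal O_0\times M$.

A strictly convex unitarily invariant norm is strictly Schur-convex in the eigenvalues. Indeed, if $x\prec y$ are distinct decreasing vectors, then $x$ is a nontrivial convex combination of distinct permutations of $y$. Now apply Theorem A to $\mathcal O_0\times M$. ∎

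## 6. Proof of Theorem B and Corollary 3

The geodesic with initial velocity $Z$ is $P_i(t)=e^{tX_i}P_ie^{-tX_i}$, where $X_i=Z_i-Z_i^*$. At $t=0$,
$$\dot P_i=Z_i+Z_i^*,\qquad \ddot P_i=2(Z_iZ_i^*-Z_i^*Z_i).$$
Put $R_i=P_i^\perp SP_i$. Then $\operatorname{grad}f=(2R_i)_i$, so $\gamma^2=4\sum w_i\|R_i\|^2$. Also
$$\operatorname{Hess}f(Z,Z)=\Bigl\|\sum_iw_i(Z_i+Z_i^*)\Bigr\|^2+2\sum_iw_i\operatorname{tr}S(Z_iZ_i^*-Z_i^*Z_i). \tag{8}$$

The main step is the following dichotomy at each spectral gap.

**Lemma 2.** *Let $0<r<d$ and suppose $g=\lambda_r(S)-\lambda_{r+1}(S)>0$. Put $\theta=4\gamma^2/g^2$. Then $\Delta_r\le\theta$ or $g\le\eta+\theta$.*

*Proof.* Let $E$ be the top $r$-dimensional spectral subspace of $S$, and put
$$Q=P_E,\qquad T=S-\tfrac12\bigl(\lambda_r(S)+\lambda_{r+1}(S)\bigr)I .$$
Then $T\ge g/2$ on $E$ and $T\le-g/2$ on $E^\perp$. So for every vector $x$,
$$\|Qx\|\le\frac{\|(T-\mu)x\|}{g/2-\mu}\quad(\mu<g/2),\qquad \|Q^\perp x\|\le\frac{\|(T-\mu)x\|}{g/2+\mu}\quad(\mu>-g/2). \tag{9}$$

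For each $i$, choose orthonormal eigenbases $\{u\}$ and $\{y\}$ for the compressions of $T$ to $\operatorname{ran}P_i$ and $\ker P_i$. Denote the eigenvalues by $\mu_u$ and $\mu_y$. Then
$$(T-\mu_u)u=R_iu,\qquad (T-\mu_y)y=R_i^*y .$$
Define
$$\mathcal U_i=\operatorname{span}\{u:\mu_u>g/4\},\qquad \mathcal Y_i=\operatorname{span}\{y:\mu_y<-g/4\},$$
and let $p_i,q_i$ be their dimensions. Put $\theta_i=16\|R_i\|^2/g^2$, so that $\sum w_i\theta_i=\theta$.

Apply (9) to the basis vectors outside $\mathcal U_i$ and $\mathcal Y_i$, where the relevant denominators are at least $g/4$. Summing squares gives
$$\operatorname{tr}QP_i\le p_i+\theta_i,\qquad \operatorname{tr}Q^\perp P_i^\perp\le q_i+\theta_i. \tag{10}$$
For the basis vectors inside these spaces, the relevant denominators are at least $3g/4$. This gives
$$\|Q^\perp P_{\mathcal U_i}\|^2\le\theta_i/9,\qquad \|QP_{\mathcal Y_i}\|^2\le\theta_i/9. \tag{11}$$

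The quadratic form of $T$ is positive definite on $\mathcal U_i$ and negative definite on $\mathcal Y_i$. Hence $Q$ is injective on $\mathcal U_i$, and $Q^\perp$ is injective on $\mathcal Y_i$. Put $\mathcal L_i=Q\,\mathcal U_i$ and $\mathcal K_i=Q^\perp\mathcal Y_i$. Then $Z\mapsto Q^\perp ZQ$ is an isomorphism from $\operatorname{Hom}(\mathcal U_i,\mathcal Y_i)$ onto $\operatorname{Hom}(\mathcal L_i,\mathcal K_i)$.

*Case 1: the spaces $\operatorname{Hom}(\mathcal L_i,\mathcal K_i)$ are independent.*

Let $\widehat P_i$ be the projection onto $\mathcal L_i\oplus(E^\perp\ominus\mathcal K_i)$. Its rank is $\hat k_i=p_i+d-r-q_i$. It leaves $E$ invariant, and its space $H_i^+(E)$ is $\operatorname{Hom}(\mathcal L_i,\mathcal K_i)$.

Let $(P_i^{\rm opt})$ be an optimal tuple. Choose a projection $B_i$ of rank $\hat k_i$ whose range contains, or is contained in, the range of $P_i^{\rm opt}$. Lemma 1, applied to $(\widehat P_i)$ and $(B_i)$, gives an $r$-dimensional $E'$ with $\operatorname{tr}P_{E'}B_i\ge p_i$ for every $i$. Therefore
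$$\operatorname{tr}P_{E'}P_i^{\rm opt}\ge p_i-\max\{0,\hat k_i-k_i\}=\min\{p_i,\ q_i+k_i+r-d\}\ge\operatorname{tr}QP_i-\theta_i .$$
The last step uses (10) and the identity $\operatorname{tr}Q^\perp P_i^\perp=d-r-k_i+\operatorname{tr}QP_i$.

Multiply by $w_i$, sum over $i$, and apply Ky Fan's principle. This gives $\sum_{j\le r}\lambda_j^\star\ge\sigma_r(S)-\theta$, that is, $\Delta_r\le\theta$.

*Case 2: these spaces are dependent.*

Then there are $Z_i\in\operatorname{Hom}(\mathcal U_i,\mathcal Y_i)$ with
$$\sum_iw_iQ^\perp Z_iQ=0,\qquad \sum_iw_i\|Z_i\|^2=1 .$$
The tuple $Z$ is a unit tangent vector. By (11),
$$\|Z_i-Q^\perp Z_iQ\|^2=\|QZ_i\|^2+\|Q^\perp Z_iQ^\perp\|^2\le\tfrac29\theta_i\|Z_i\|^2 .$$
The triangle and Cauchy–Schwarz inequalities give $\|\sum w_iZ_i\|^2\le\frac29\theta$. So the first term of (8) is at most $\frac89\theta$.

The matrix $Z_iZ_i^*-Z_i^*Z_i$ is traceless. By the definitions of $\mathcal U_i$ and $\mathcal Y_i$,
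$$\operatorname{tr}S(Z_iZ_i^*-Z_i^*Z_i)=\operatorname{tr}T(Z_iZ_i^*-Z_i^*Z_i)\le-\tfrac g2\|Z_i\|^2 .$$
Thus $-\eta\le\operatorname{Hess}f(Z,Z)\le\frac89\theta-g$, and so $g\le\eta+\theta$. ∎

*Proof of Theorem B.* Theorem A gives $\Delta_r\ge0$ and $\Delta_0=\Delta_d=0$. Put $c=\eta+\kappa$ and $g_r=\lambda_r(S)-\lambda_{r+1}(S)$.

If $g_r>c$, then $\theta=\kappa^3/g_r^2\le\kappa$, so the second alternative of Lemma 2 fails. Hence
$$g_r>c\ \Longrightarrow\ \Delta_r\le\kappa. \tag{12}$$

Let $b_r=\kappa+\frac c2r(d-r)$, and suppose $\max_r(\Delta_r-b_r)>0$. Take the largest $r$ attaining this maximum. Then $0<r<d$, and
$$c=2b_r-b_{r-1}-b_{r+1}<2\Delta_r-\Delta_{r-1}-\Delta_{r+1}=g_r-(\lambda_r^\star-\lambda_{r+1}^\star)\le g_r .$$
By (12), $\Delta_r\le\kappa\le b_r$, a contradiction. ∎

**Example.** Take four lines in $\mathbb R^2$ with unit weights, spanned by $(\cos t,\pm\sin t)$, $e_2$ and $e_2$. Here $\lambda^\star=(2,2)$ and $\Delta_1=2\sin^2t$. Also $\gamma=O(|t|^3)$, and (8) gives $\eta\le8\sin^2t$. Both sides of (2) are therefore of order $t^2$ as $t\to0$.

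*Proof of Corollary 3.* Along a unit-speed geodesic we have $\|X_i\|_{\rm op}\le\|Z_i\|\le1$. The $n$-th derivative of $P_i(t)$ has norm at most $2^{n-1}\sqrt2\,\|Z_i\|^n$. Hence
$$\|S\|\le\tau,\qquad\|S'\|\le\sqrt{2\tau},\qquad\|S''\|\le2\sqrt2,\qquad\|S'''\|\le4\sqrt2 .$$
It follows that $|f''|\le5\tau$ and $|f'''|\le18\tau$.

Put $\delta=2\varepsilon/d^2$ and repeat the following standard gradient and negative-curvature steps.

* If $\kappa>\delta$, move a distance $\gamma/(5\tau)$ along the geodesic in the direction $-\operatorname{grad}f$. By Taylor's theorem, $f$ drops by at least $\gamma^2/(10\tau)=\kappa^3/(40\tau)$.
* Otherwise, if $\eta>\delta$, take a unit Hessian eigenvector with eigenvalue $-\eta$, signed so that $f'(0)\le0$. Move a distance $t=\eta/(9\tau)$ along its geodesic. Then $f$ drops by at least $\eta t^2/2-3\tau t^3=\eta^3/(486\tau^2)$.
* Otherwise stop.

Since $0\le f\le\tau^2/2$, there are at most $243\tau^4\delta^{-3}\le31\tau^4d^6\varepsilon^{-3}$ steps. At termination, (2) gives $\Delta_r\le(1+d^2/4)\delta\le\varepsilon$. ∎

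## 7. Proof of Theorem C

**Part 1.** We use the theorem of Knutson and Tao [20]. Decreasing vectors $\alpha,\beta,\nu\in\mathbb R^d$ are the spectra of Hermitian matrices $X$, $Y$, $X+Y$ if and only if a real honeycomb with those boundary values exists. This condition is an explicit system of $O(d^2)$ linear equations and inequalities, with bounded integer coefficients, in $\alpha,\beta,\nu$ and $O(d^2)$ auxiliary variables.

Introduce unknown spectra $\nu^{(i)}$ for the partial sums $A_1+\dots+A_i$, with $\nu^{(1)}=\lambda(A_1)$. For $i\ge2$, impose the honeycomb conditions on $(\nu^{(i-1)},\lambda(A_i),\nu^{(i)})$. Realizations of consecutive triples can be matched by unitary conjugation. So the feasible values of $\nu^{(m)}$ are exactly the spectra $\lambda(S_A)$ over $\mathbb C$.

By Theorem A, $\lambda^\star$ is the only feasible value of $\nu^{(m)}$ that minimizes the linear function $\sum_r\sum_{j\le r}\nu^{(m)}_j$. It is therefore obtained from one rational linear program with $O(md^2)$ variables and constraints.

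**Part 2.** Suppose a critical tuple has block ranks $k_{ia}$ independent of $i$. Then $s_a=mk_{ia}/d_a$, and criterion (1) becomes
$$s_a(m-s_b)=m\qquad(a<b). \tag{13}$$

Permuting an optimal tuple gives an optimal tuple with the same sum. By part 2 of Theorem A, its block ranks are therefore independent of $i$. If it is not tight, then $s_1>x>s_\ell$, and (13) gives
$$m=s_1(m-s_\ell)>x(m-x).$$
This settles the case $x(m-x)\ge m$.

Now suppose $x(m-x)<m$, and recall that $0<x\le m/2$. For $m=2$ the sequence $(x_j)$ is $0,1$. For $m=3$ it is $0,1,\frac32$. For $m\ge4$ it increases to the smaller root of $t(m-t)=m$. In each case $x_j<x\le x_{j+1}$ for some $j$.

Define integers by $(a_0,b_0)=(0,1)$, $(a_1,b_1)=(1,m)$, and
$$(a_{n+2},b_{n+2})=\bigl(b_n-a_n,\ m(b_n-a_n)-b_n\bigr).$$
We claim that whenever $x_n$ is defined, there are $m$ projections of rank $a_n$ on $\mathbb F^{b_n}$, with $b_n>0$, whose sum is $x_nI$. This is clear for $n=0,1$.

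The step from $n$ to $n+2$ uses spatial and Naimark complements, as in [10]. The complementary projections have rank $l=b_n-a_n$ and sum $yI$, where $y=m-x_n>1$. Choose orthonormal bases of their ranges, and let $\Gamma$ be the Gram matrix of these $ml$ vectors. Its diagonal blocks are $I_l$, and $\Gamma/y$ is a projection of rank $b_n$.

The matrix $(yI-\Gamma)/(y-1)$ also has diagonal blocks $I_l$. It equals $y/(y-1)=x_{n+2}$ times a projection of rank $ml-b_n=(y-1)b_n>0$. Factoring it as a Gram matrix gives the required system and proves the claim. Taking traces gives $x_n=ma_n/b_n$.

We have $a_{n+1}b_n-a_nb_{n+1}=1$ for $n=0,1$. The recursion has determinant $1$, so this identity holds for all $n$. Therefore
$$(k,d)=\alpha\,(a_{j+1},b_{j+1})+\beta\,(a_j,b_j),$$
where $\alpha=kb_j-da_j>0$ and $\beta=da_{j+1}-kb_{j+1}\ge0$ are integers.

Take the orthogonal sum of $\alpha$ copies of system $j+1$ and $\beta$ copies of system $j$. It consists of $m$ projections of rank $k$ on $\mathbb F^d$. It is critical, and its frame operator has eigenvalues in $\{x_{j+1},x_j\}$. Since $x_{j+1}(m-x_j)=m$, it satisfies (13) and is optimal.

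Finally, each entry $t$ of $\lambda^\star$ satisfies $t^2=(x_j+x_{j+1})t-x_jx_{j+1}$. Summing over the entries gives the formula for $\min\operatorname{tr}S^2$. ∎

**An example with unequal ranks.** Consider $d=m=3$, ranks $(1,1,2)$ and unit weights, the case tested numerically in [5]. Take three equiangular lines in a plane, and enlarge the third by the normal direction. The block ranks are $(1,1,1)$ in dimension $2$ and $(0,0,1)$ in dimension $1$. Criterion (1) reads $1+1+0=2\cdot1$. Hence $\lambda^\star=(\frac32,\frac32,1)$, and every local minimizer has this spectrum.
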